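# A short proof that almost-minimizing currents can have arbitrary flat singular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goering and Skorobogatova proved that every closed nowhere dense subset of a plane lies in the flat singular set of an area almost-minimizing integral current. They gave one construction in codimension one and a second, with branch points, in $\mathbb R^4$. We deduce both theorems from one elementary estimate: on the region $|w|\le |h(x)|^s$, the quotient $w/h(x)$ is Hölder continuous with exponent $1-1/s$. A constant calibration then gives almost minimality at all scales, with an arbitrarily small constant. A separate short argument reaches the error term $r^{m+2}$ in codimension one, which answers a question in their paper.

## 1. Introduction

As in [GS], currents may be entire graphs, so "integral" means locally integral. An integral $m$-current $T$ in $\mathbb R^{m+n}$ is *$(C_0,2\alpha,R_0)$-almost minimizing* if
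$$
\|T\|(B)\le \|T+\partial S\|(B)+C_0\,r^{m+2\alpha}
$$
for every open ball $B$ of radius $r\le R_0$ and every integral $(m+1)$-current $S$ with compact support in $B$. The value $R_0=\infty$ means that all radii are allowed.

An interior point of $\operatorname{spt}T$ is *regular* if, near it, $\operatorname{spt}T$ is an embedded $C^{1,\beta}$ submanifold for some $\beta>0$. The other interior points form $\operatorname{Sing}(T)$. The set $\mathfrak F_Q(T)$ consists of the singular points at which a tangent cone is a plane of multiplicity $Q$. We write $\mathbf G_F$ for the graph current of a $Q$-valued function $F=\sum_i[\![f_i]\!]$, as in [DS], and we identify $\mathbb R^m$ with $\mathbb R^m\times\{0\}$.

### Previous results

The singular set of an area-minimizing $m$-current has dimension at most $m-2$, by Almgren [A]. For almost minimizers, Bombieri [B] proved that the regular set is dense. Goering and Skorobogatova [GS, Theorems 1.1 and 1.3] showed that Bombieri's theorem is sharp. They were motivated by free boundary examples of David, Engelstein, Smit Vega Garcia and Toro [DEST].

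Their results are Theorems A and B below, for some constants $C_0,R_0>0$ independent of $K$, and with the conclusion $\operatorname{Sing}(T)=\mathfrak F_Q(T)\supset K$. In their second theorem, branch points accumulate at every point of $K$.

Theirs is the only proof I know of. It uses Whitney decompositions, Hölder estimates for a regularized distance function, a reparametrization theorem for graphs over tilted planes, and an expansion of the area. The branched example also needs a gluing construction and a case analysis on the position of the ball relative to the branch points.

### Results

**Theorem A.** *Let $m,k\ge1$ and $Q\ge2$ be integers, let $\alpha_*\in(0,1]$, and put $\alpha=\frac{k+\alpha_*-1}{k+\alpha_*}$. Let $K\subset\mathbb R^m$ be closed with empty interior. For every $C_0>0$ there are $f_1,\dots,f_Q\in C^{k,\alpha_*}(\mathbb R^m;\mathbb R)$ such that $T=\mathbf G_F$, with $F=\sum_i[\![f_i]\!]$, is $(C_0,2\alpha,\infty)$-almost minimizing in $\mathbb R^{m+1}$ and*
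$$\operatorname{Sing}(T)=\mathfrak F_Q(T)=K.$$

**Theorem B.** *Let $k\ge1$ and $Q\ge2$ be integers, and put $\alpha=\frac{Qk+1-Q}{Qk+1}$. Let $K\subset\mathbb R^2=\mathbb C$ be closed with empty interior. For every $C_0>0$ there is a $(C_0,2\alpha,\infty)$-almost minimizing integral $2$-current $T$ without boundary in $\mathbb R^4=\mathbb C^2$ such that*
$$\operatorname{Sing}(T)=\mathfrak F_Q(T)=K\cup Z=\overline Z .$$
*Here $Z\subset\mathbb C\setminus K$ is a nonempty discrete set of genuine branch points: near each of them, an ambient diffeomorphism carries $T$ to the holomorphic curve $\{w^Q=\zeta^{Qk+1}\}$ near the origin.*

The main new contribution is the proof, which treats both theorems at once and uses none of the tools listed above. Besides the area formula and Stokes' theorem, its only input is Weierstrass's theorem on zeros of holomorphic functions. The statements also improve on [GS]: the constant $C_0$ is arbitrary, all radii are allowed, the singular set in Theorem A is exactly $K$, and every singular point in Theorem B lies in the closure of the branch points.

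The shape of the examples is due to [GS]: multiples of a single function in Theorem A, the model curve in Theorem B, and the relation $|Df|\lesssim|f|^\alpha$ behind the exponents.

Section 5 is not needed for Theorems A and B. It settles the endpoint $\alpha=1$, which is left open in [GS] after Theorem 1.1.

**Notation.** The letter $V$ stands for $\mathbb R$ or $\mathbb C$, and points of $\mathbb R^m\times V$ are written $X=(x,w)$. We put $\|g\|_{C^j}=\max_{l\le j}\sup|D^lg|$, using operator norms. Multivectors carry the Euclidean norm. Constants denoted $C$ depend only on $m$.

## 2. Two standard facts

The first is the calibration argument [HL] for a constant form. For a single $C^{1,\alpha}$ graph its conclusion is well known; compare [DuS].

**Lemma 1.** *Let $0<\alpha\le1$. Let $T$ be an integral current whose unit orientation has a representative satisfying $|\vec T(X)-\vec T(X')|\le\Lambda|X-X'|^\alpha$ on $\operatorname{spt}T$. Then, for every open ball $B$ of radius $r$ and every integral $S$ with compact support in $B$,*
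$$
\|T\|(B)\le\|T+\partial S\|(B)+2\Lambda^2r^{2\alpha}\|T\|(B).
$$

*Proof.* We may assume that $B$ contains a point $X_0\in\operatorname{spt}T$. Put $\xi=\vec T(X_0)$ and $T'=T+\partial S$. The constant form $\langle\xi,\cdot\rangle$ is closed, so $\partial S$ vanishes on it. Hence
$$
\int_B\langle\xi,\vec T\rangle\,d\|T\|=\int_B\langle\xi,\vec T'\rangle\,d\|T'\|\le\|T'\|(B).
$$
On $B\cap\operatorname{spt}T$ we have $\langle\xi,\vec T\rangle=1-\frac12|\vec T-\xi|^2\ge1-2\Lambda^2r^{2\alpha}$. ∎

The second is a variant of Whitney's observation that every closed set is the zero set of a smooth function.

**Lemma 2.** *Let $U\subset\mathbb R^m$ be open, let $H:U\to V$ be smooth, and let $\varepsilon>0$. There is a smooth $\varphi:U\to(0,\infty)$ such that $h=\varphi H$, extended by zero, is smooth on $\mathbb R^m$, has bounded derivatives of every order, and satisfies $\|h\|_{C^2}\le\varepsilon$.*

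*Proof.* Choose nonnegative $\chi_2,\chi_3,\ldots\in C_c^\infty(U)$ such that the sets $\{\chi_j>0\}$ cover $U$. Choose $c_j>0$ with $c_j(\|\chi_j\|_{C^j}+\|\chi_jH\|_{C^j})\le2^{-j}\varepsilon$. The series $\varphi=\sum c_j\chi_j$ and $h=\sum c_j\chi_jH$ converge in every $C^l$ norm, and their sums have the stated properties. ∎

## 3. The main proposition

**Proposition 3.** *Let $Q\ge2$, $s>1$, $\alpha=1-1/s$ and $0<\varepsilon\le1/s$. Let $h:\mathbb R^m\to V$ be smooth with $\|h\|_{C^2}\le\varepsilon$, and suppose that $N=\{h=0\}$ has empty interior. Let $F=\sum_{i=1}^Q[\![f_i]\!]$ be a $Q$-valued function from $\mathbb R^m$ to $V$ such that:*

*(i) $|f_i|\le|h|^s$ everywhere;*

*(ii) near each point outside $N$, the values can be labelled so that the $f_i$ are smooth, have disjoint graphs, and satisfy $h\,Df_i=s\,f_i\,Dh$.*

*Then the graph current $T$ of $F$ is an integral current without boundary. It is $(CQs^2\varepsilon^2,2\alpha,\infty)$-almost minimizing, and $\operatorname{Sing}(T)=\mathfrak F_Q(T)=N$.*

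*Proof.* Let $\Sigma=\{(x,f_i(x)):x\in\mathbb R^m,\ 1\le i\le Q\}$. By the hypotheses, $\Sigma$ is closed, and $\Sigma\setminus N$ is a smooth submanifold that is dense in $\Sigma$. For $X=(x,w)\in\Sigma$ define
$$
a(X)=\begin{cases}w/h(x),&x\notin N,\\ 0,&x\in N,\end{cases}
\qquad\qquad L(X)=s\,a(X)\,Dh(x).
$$
By (ii), $L$ is the slope of the sheet through $X$ when $x\notin N$. By (i), at every point of $\Sigma$,
$$
w=a\,h(x),\qquad |L|\le|a|\le|h(x)|^{s-1}\le1. \tag{1}
$$

**Step 1: the slope is Hölder continuous on $\Sigma$.** Take any two points $X=(x,w)$ and $X'=(x',w')$ of $\Sigma$. Write $a=a(X)$, $a'=a(X')$ and $d=|X-X'|$. Order the points so that $t:=|h(x)|\ge|h(x')|$. By (1),
$$
h(x)\,(a-a')=(w-w')-a'\,\big(h(x)-h(x')\big).
$$
This identity and the bound on $|a|$ in (1) give, respectively,
$$
t\,|a-a'|\le2d\qquad\text{and}\qquad|a-a'|\le2t^{s-1}.
$$
Use the first inequality if $t>d^{1/s}$, and the second otherwise. In both cases $|a-a'|\le2d^\alpha$. Also $|Dh(x)-Dh(x')|\le\varepsilon\min\{d,2\}\le2\varepsilon d^\alpha$. Therefore
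$$
|L(X)-L(X')|\le4s\varepsilon\,|X-X'|^\alpha. \tag{2}
$$

**Step 2: $T$ is an integral current without boundary.** For a real-linear map $A:\mathbb R^m\to V$, put $M(A)=(e_1,Ae_1)\wedge\dots\wedge(e_m,Ae_m)$. This is a polynomial in $A$ with $|M|\ge1$. So on $\{|A|\le1\}$ we have $|M|\le C$, and $M/|M|$ is $C$-Lipschitz. The graph current is
$$
T(\omega)=\int_{\mathbb R^m}\sum_{i=1}^Q\Big\langle\omega\big(x,f_i(x)\big),\,M\big(L(x,f_i(x))\big)\Big\rangle\,dx. \tag{3}
$$
In other words, $T$ is integration over $\Sigma\setminus N$ with multiplicity one and over $N$ with multiplicity $Q$. It is integer rectifiable, with $\operatorname{spt}T=\Sigma$ and $\vec T=M(L)/|M(L)|$. The area formula gives
$$
\|T\|(B)\le CQr^m\quad\text{for every ball $B$ of radius $r$}. \tag{4}
$$

To see that $\partial T=0$, take a smooth $\theta:V\to V$ with $\theta(w)=0$ for $|w|\le1$ and $\theta(w)=w$ for $|w|\ge2$. For $\delta>0$, replace each $f_i$ by $\delta\,\theta(f_i/\delta)$. The new functions vanish near $N$. Their graph current $T_\delta$ is therefore locally a sum of $Q$ smooth graphs, and $\partial T_\delta=0$ by Stokes' theorem. The new slopes are uniformly bounded, and at each fixed $x$ the new values and slopes equal the old ones once $\delta$ is small. Dominated convergence in (3) gives $T_\delta\to T$. Thus $\partial T=0$, and $T$ is integral.

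**Step 3: almost minimality.** By (2), Lemma 1 applies with $\Lambda=Cs\varepsilon$. By (4), its error term is at most $CQs^2\varepsilon^2r^{m+2\alpha}$ for every $r>0$.

**Step 4: the singular set.** The points of $\Sigma\setminus N$ are regular. Let $x_0\in N$. Since $|h(x)|\le|x-x_0|$, (1) gives
$$
|w|\le|x-x_0|^s,\qquad|L(x,w)|\le|x-x_0|^{s-1}\qquad\text{on }\Sigma. \tag{5}
$$
Dilate by $1/\rho$ about $(x_0,0)$ and let $\rho\to0$. By (5), the heights and slopes of the dilated graph tend to zero locally uniformly. So (3) shows that the tangent cone is $Q[\![\mathbb R^m]\!]$.

Suppose that $\Sigma$ were a $C^1$ submanifold near $(x_0,0)$. By (5), its tangent space there would be horizontal. The projection $(x,w)\mapsto x$ would then be injective on $\Sigma$ near that point. But there are points $x\notin N$ tending to $x_0$. Over each of them lie $Q\ge2$ distinct points of $\Sigma$, and these tend to $(x_0,0)$ by (5). This contradiction shows that $x_0\in\mathfrak F_Q(T)$. ∎

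## 4. Proofs of Theorems A and B

In both proofs, $U$ is the complement of $K$. Given $s$, we choose $\varepsilon\le1/s$ so small that the constant $CQs^2\varepsilon^2$ of Proposition 3 is at most $C_0$.

**Proof of Theorem A.** Take $V=\mathbb R$ and $s=k+\alpha_*$, so that $1-1/s=\alpha$. Lemma 2 with $H=1$ gives a function $h:\mathbb R^m\to[0,1]$ whose zero set is $K$. Put
$$
f_i=\frac iQ\,h^s,\qquad i=1,\dots,Q.
$$
The function $t\mapsto t^s$ belongs to $C^{k,\alpha_*}([0,1])$, and $h$ has bounded derivatives of every order. Hence $f_i\in C^{k,\alpha_*}(\mathbb R^m)$. Conditions (i) and (ii) are immediate, so Proposition 3 applies with $N=K$. ∎

For Theorem B we use Weierstrass's theorem [R, Theorem 15.11]: *if $U\subset\mathbb C$ is open and $Z\subset U$ has no limit point in $U$, then some holomorphic function on $U$ has a simple zero at each point of $Z$ and no other zeros.*

**Proof of Theorem B.** Take $V=\mathbb C$ and $s=(Qk+1)/Q$, so that $1-1/s=\alpha$.

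If $K$ is empty, let $Z=\{0\}$. Otherwise, choose a sequence $(y_j)$ in $K$, with repetitions allowed, every tail of which is dense in $K$. Since $U$ is dense, we can pick $z_j\in U$ with $|z_j-y_j|<1/j$. Let $Z=\{z_j:j\ge1\}$. In either case $Z$ has no limit point in $U$, and $\overline Z=K\cup Z$.

Let $H$ be the holomorphic function given by Weierstrass's theorem, and let $h=\varphi H$ be given by Lemma 2. Its zero set is $N=K\cup Z$. This set has empty interior, because $U$ is open and dense and $Z$ is countable. Define
$$
F(z)=\sum_{w^Q=h(z)^{Qk+1}}[\![w]\!],
$$
counting roots with multiplicity. Each root has modulus $|h|^s$, which gives (i). Where $h\ne0$, the roots are distinct and locally smooth, and logarithmic differentiation gives (ii). Proposition 3 now gives everything except the branching.

At $z_0\in Z$, the differential $Dh(z_0)$ is multiplication by $\varphi(z_0)H'(z_0)\ne0$. So $(z,w)\mapsto(\zeta,w)=(h(z),w)$ is a diffeomorphism near $(z_0,0)$, and it carries $T$ to the curve $\{w^Q=\zeta^{Qk+1}\}$. In particular, one small turn around $z_0$ permutes all $Q$ sheets cyclically. ∎

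**Remark.** Like the examples in [GS], these currents also satisfy Bombieri's multiplicative form of almost minimality. Take $\varepsilon$ so small that $\Lambda\le1/2$ in Step 3. For $r\le1$, the last term in Lemma 1 can be absorbed, giving
$$\|T\|(B)\le(1+4\Lambda^2r^{2\alpha})\,\|T+\partial S\|(B).$$

## 5. The endpoint in codimension one

Goering and Skorobogatova ask whether a $(C_0,2,R_0)$-almost minimizing current can have a large singular set. It can.

**Theorem C.** *Let $Q\ge2$ and $C_0>0$, and let $K\subset\mathbb R^m$ be closed with empty interior. There are smooth functions $f_1\le\dots\le f_Q$ on $\mathbb R^m$, with bounded derivatives of every order, such that $T=\sum_i\mathbf G_{f_i}$ is $(C_0,2,\infty)$-almost minimizing and $\operatorname{Sing}(T)=\mathfrak F_Q(T)=K$.*

We split a competitor into one competitor for each sheet, using the classical decomposition of a codimension-one cycle into boundaries of level sets. Write $[\![v]\!]$ for the $(m+1)$-current in $\mathbb R^{m+1}$ with density $v$. We need two standard facts.

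* The compactly supported integral $(m+1)$-currents are exactly the currents $[\![\sigma]\!]$ with $\sigma$ a compactly supported integer-valued $BV$ function. Moreover, $\|\partial[\![v]\!]\|=|Dv|$ for $v\in BV_{\rm loc}$. See [F, §4.5].
* For integer-valued $v\in BV_{\rm loc}$ and an open ball $B$, the coarea formula reads $|Dv|(B)=\sum_{j\in\mathbb Z}P(\{v\ge j\};B)$, where $P$ denotes perimeter. See [AFP, Theorem 3.40].

*Proof.* Take $h$ from Lemma 2 with $U=\mathbb R^m\setminus K$, $H=1$ and $\varepsilon\le1/2$. Put $f_i=(i/Q)h^2$. Proposition 3 with $s=2$ gives the claim about the singular set. We have $|Df_i|\le1$ and $|D^2f_i|\le4\varepsilon^2$. So Lemma 1 with $\alpha=1$ shows that each single graph $\mathbf G_{f_i}$ is $(C\varepsilon^4,2,\infty)$-almost minimizing.

Let $E_i=\{(x,w):w>f_i(x)\}$ and $u=\sum_i\mathbf 1_{E_i}$. Orient $\mathbb R^{m+1}$ so that $\mathbf G_{f_i}=\partial[\![\mathbf 1_{E_i}]\!]$; then $T=\partial[\![u]\!]$. Since the $f_i$ are ordered, $E_i=\{u\ge i\}$.

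Let $S=[\![\sigma]\!]$ have compact support in a ball $B$ of radius $r$, and put $v=u+\sigma$. For $1\le i\le Q$, the set $\{v\ge i\}$ has locally finite perimeter and agrees with $E_i$ outside $\operatorname{spt}\sigma$. Its boundary is therefore a competitor for $\mathbf G_{f_i}$ in $B$. Hence
$$
\begin{aligned}
\|T+\partial S\|(B)=|Dv|(B)&\ge\sum_{i=1}^QP(\{v\ge i\};B)\\
&\ge\sum_{i=1}^Q\Big(\|\mathbf G_{f_i}\|(B)-C\varepsilon^4r^{m+2}\Big)\ge\|T\|(B)-CQ\varepsilon^4r^{m+2}.
\end{aligned}
$$
Choose $\varepsilon$ with $CQ\varepsilon^4\le C_0$. ∎

This argument is specific to codimension one. We make no claim about the endpoint $\alpha=1$ for branched examples.
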